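\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Bounds for Brauer groups of Kummer surfaces without the Faltings height}
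\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Brauer group of the Kummer surface of a genus $2$ Jacobian in terms of the degree of the number field and the number of primes at which the curve degenerates or acquires an involution.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Manin \cite{Man71}, the Brauer group has been the main tool for explaining failures of the Hasse principle and of weak approximation. For a smooth projective variety $X$ over a number field $k$, the obstruction depends only on $\Br(X)/\Br_0(X)$, where $\Br_0(X)$ is the image of $\Br(k)$. For K3 surfaces this quotient is finite \cite{SZ08}. V\'arilly-Alvarado conjectured that its order is bounded in terms of $[k:\Q]$ and the lattice $\NS(\ol X)$. Shafarevich conjectured that only finitely many such lattices occur over fields of given degree (see \cite{VA17, OSZ}).

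Let $X$ be the Kummer surface of the Jacobian of a curve $C$ of genus $2$. After Hassett, Kresch and Tschinkel \cite{HKT} had treated K3 surfaces of degree two, Cantoral Farf\'an, Tang, Tanimoto and Visse \cite[Thm.~1.1]{CTTV} gave an explicit bound for $\Br(X)/\Br_0(X)$. It depends on the Faltings height of $\Jac(C)$, and they raise the question of removing this dependence. The isogeny theorems of Gaudron and R\'emond \cite{GR23} give a bound which is polynomial in the height and the degree. Bounds free of the height are known for CM surfaces \cite{OS18, BJN}, and for the primary part at a fixed prime in one-parameter families \cite{CC20, BBV}.

We show that, for every curve of genus $2$, the height can be replaced by a count of primes.

\begin{defn}
A prime of $k$ is \textsf{exceptional} for $C$ if the geometric stable reduction of $C$ at that prime is singular, or has an involution which does not lift to $C_{\ol k}$.
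\end{defn}

\begin{theorem}\label{thm:main}
Let $C$ be a curve of genus $2$ over a number field of degree at most $d$, with at most $s$ exceptional primes. Let $X$ be the Kummer surface of $\Jac(C)$.
\begin{enumerate}
\item The order of $\Br(X)/\Br_0(X)$ and the discriminant of $\NS(\ol X)$ are bounded in terms of $d$ and $s$ alone.
\item There are absolute constants $c$ and $\kappa$ such that, if $\Jac(C)$ has geometric N\'eron--Severi rank $1$, then
\[
\#\bigl(\Br(X)/\Br_0(X)\bigr)\le c\,(d+s)^\kappa .
\]
\end{enumerate}
\end{theorem}

Neither the sizes of the primes nor their multiplicities enter. Suppose that $C$ is given by $y^2=f(x)$ with $f$ an integral sextic, and that the skew invariant $R(f)$, the product of the fifteen Richelot determinants, is nonzero. Then every exceptional prime divides $2\Disc(f)R(f)$. By Brun's sieve, the theorem therefore applies to a Zariski dense set of curves over $\Q$ with one fixed value of $s$.

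The proof needs only one place at which the moduli point is close, compared with its height, to a divisor along which the N\'eron--Severi rank jumps (Theorems \ref{thm:family} and \ref{thm:oneplace}). This also gives bounds at all primes simultaneously for the integral members of certain families.

\begin{theorem}\label{thm:example}
Let $f\in\ol\Q[x]$ have degree $6$. Let $k$ be a number field of degree at most $d$ containing its coefficients, and let $t\in k$ be integral outside at most $s$ primes, with $f+t$ separable. For the Kummer surface $X$ attached to $y^2=f(x)+t$, the order of $\Br(X)/\Br_0(X)$ and the discriminant of $\NS(\ol X)$ are bounded in terms of $f$, $d$ and $s$.
\end{theorem}

For instance, a single bound holds for all curves $y^2=x^6+x^3+x+t$ with $t\in\Z$. The member $t=1$ is the example of \cite{CTTV}.

We do not prove the two conjectures for Kummer surfaces, which would require removing $s$. We have not computed $c$ and $\kappa$, and in higher N\'eron--Severi rank we obtain no rate of growth.

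The strategy is that of Bilu and Parent \cite{BP11}: Runge's method bounds the height by the logarithm of the level, while isogeny estimates bound the level by a power of the height. Runge's method was applied to integral points on Siegel threefolds by Le Fourn \cite{LF}. Borcherds products were used to control intersections with special divisors by Shankar and Tang \cite{ST}, and proximity to a special fibre also underlies Andr\'e's height bounds \cite{And89}.

Our contribution is the auxiliary form. A Brauer class $\alpha$ of order $n$ splits a Humbert surface into pieces, according to the value in $\Z/n\Z$ of the pairing of $\alpha$ with the extra divisor class. We need a Siegel modular form of small height which vanishes on one piece to an order much larger than its weight. We first build a Borcherds product in $50$ variables with zeros of very high order. We then restrict it along an embedding obtained from $\alpha$ by Kneser's neighbour construction. The use of a Brauer class to change a lattice is familiar from twisted K3 surfaces \cite{Cha16}.

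Section~\ref{sec:heights} collects known results. Sections~\ref{sec:product} and~\ref{sec:forms} construct the auxiliary form. Section~\ref{sec:trans} bounds the transcendental part of the Brauer group in families. Theorem~\ref{thm:main} is proved in Section~\ref{sec:jac}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Heights and Brauer groups of abelian surfaces}\label{sec:heights}

Abelian surfaces are principally polarized throughout. Let $A$ be one over a number field $k$ of degree $d$, and put $\Gamma=\Gal(\ol k/k)$. Absolute values extend the usual ones on $\Q$, and $d_v$ is the local degree at a place $v$.

The line $\omega_A=\HH^0(A,\Omega^2)$ carries the $L^2$ norm at infinite places, and the norm given by a semistable model at finite places. Its normalized degree is the stable Faltings height $h_F(A)$. We put $h(A)=\max(1,h_F(A))$.

We use three facts from \cite[Ch.~V]{FC}. First, a power of $\omega$ is an ample line bundle on the minimal compactification of the moduli space over $\Z$, and this model induces the norms at finite places. Second, an associated Weil height $h_\omega$ satisfies $|h_\omega-h_F|\ll\log(2h)$. In particular, bounding $d$ and $h(A)$ leaves finitely many surfaces over $\ol\Q$. Third, a Siegel modular form whose Fourier coefficients at all cusps are algebraic integers has norm at most $1$ at every point and every finite place.

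\begin{theorem}[\cite{GR23}]\label{thm:GR}
There are absolute constants $c_1,\kappa_1$ with $\#\Br(\ol A)^\Gamma\le c_1(d\,h(A))^{\kappa_1}$.
\end{theorem}

\begin{lemma}\label{lem:kummer}
The Kummer surface $X$ of $A$ satisfies, with absolute constants,
\[
\#\bigl(\Br(X)/\Br_0(X)\bigr)\ll\#\Br(\ol A)^\Gamma,\qquad |\Disc\NS(\ol X)|\ll|\Disc\NS(\ol A)|.
\]
\end{lemma}

\begin{proof}
We have $\Br(\ol X)\cong\Br(\ol A)$ as Galois modules \cite[Prop.~1.3]{SZ12}. The kernel of $\Br(X)/\Br_0(X)\to\Br(\ol X)$ embeds in $\HH^1(k,\Pic\ol X)$. This group has bounded order, because $\GL_{20}(\Z)$ has finitely many conjugacy classes of finite subgroups. The transcendental lattice of $X$ is that of $A$ with the form doubled, which gives the second bound.
\end{proof}

For an even lattice $L$ write $Q(x)=(x,x)/2$. If $L$ has signature $(b,2)$, let $\calD(L)$ be one component of $\{z\in L_\C:(z,z)=0,\ (z,\ol z)<0\}$, and let $O^+(L)$ be its stabilizer in $O(L)$. A modular form $F$ of weight $w$ is homogeneous of degree $-w$ on $\calD(L)$, and
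\[
\|F\|(z)=|F(z)|\,|(z,\ol z)|^{w/2}.
\]

Let $U$ be the hyperbolic plane and $\Lambda=U^2\oplus\langle2\rangle$. A symplectic basis of $\HH_1(A(\C),\Z)$ identifies $\Lambda$ with the primitive part of $\HH^2(A(\C),\Z(1))$, equipped with the negative of the intersection form. Divisor classes in $\Lambda$ are the vectors orthogonal to the period point. Likewise, a level $N$ structure identifies $\Lambda/N\Lambda$ with the reduction of the primitive cohomology, compatibly with Galois conjugation. Siegel modular forms are modular forms on $\calD(\Lambda)$, and the two archimedean norms agree up to a factor $e^{O(w)}$.

\section{A Borcherds product with zeros of high order}\label{sec:product}

Let $\ell$ be a sufficiently large prime. Implied constants in this section are absolute. Put
\[
L=U\oplus E_8^3,\qquad M=L\oplus L(\ell)=U\oplus K,\qquad K=E_8^3\oplus L(\ell),
\]
where $L(\ell)$ is $L$ with the form multiplied by $\ell$. Thus $M$ has signature $(50,2)$. Let $e_0$ be a primitive isotropic vector in the summand $U$. We identify the slice $(z,e_0)=1$ of $\calD(M)$ with a tube domain in $K_\C$, and write $\ee(x)=e^{2\pi ix}$.

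The map $\phi(x,y)=(-\ell y,x)$ multiplies $Q$ by $\ell$, and satisfies $\phi(M^\vee)=M$ and $\phi(M)=\ell M^\vee$. So $\phi_0=\phi/\sqrt\ell$ is an isometry of order $4$, and it preserves $\calD(M)$. Let $O^*$ be the group generated by $O^+(M)$ and $\phi_0$. This section is devoted to the following result.

\begin{theorem}\label{thm:F}
There is a holomorphic $O^*$-invariant modular form $F$ on $\calD(M)$, of even weight $w>0$, with the following properties.
\begin{enumerate}
\item Every zero of $F$ lies on some $\lambda^\perp$ with $\lambda\in M$ and $0<Q(\lambda)\le\ell(\ell+1)$.
\item If $\lambda\in M$ and $0<Q(\lambda)\le\sqrt\ell$, the order of $F$ along $\lambda^\perp$ is $\gg w\ell^{1/4}Q(\lambda)^{-1/2}$.
\item The Fourier coefficients of $F$ at $e_0$ are integers.
\item We have $\sup\|F\|\le\exp(O(w\ell^{100}))$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:cusps}
Every primitive isotropic $e\in M$ lies in the $O^*$-orbit of $e_0$ or of $\sqrt\ell\,e_0$.
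\end{lemma}

\begin{proof}
If $(e,M)=\Z$, then $e$ lies in a hyperbolic plane whose complement is in the genus of $K$. This genus has one class \cite[Cor.~1.13.3]{Nik}, so an isometry of $M$ takes $e$ to $e_0$. We compose with $-1$ on $K$ if necessary to preserve $\calD(M)$. Otherwise $(e,M)=\ell\Z$, and the first case applies to $\phi(e)/\ell=\phi_0(e)/\sqrt\ell$.
\end{proof}

\subsection{The construction}
Write $q/\Delta(\tau)=\sum p(i)q^i$ and
\[
\frac1{\Delta(\tau)\Delta(\ell\tau)}=\sum_m a(m)q^m,\qquad a(m)=\sum_{i+\ell j=m+\ell+1}p(i)p(j)\ge0 .
\]
The classical estimate $p(i)\asymp(i+1)^{-27/4}e^{4\pi\sqrt i}$ gives $a(0)\asymp p(\ell+1)$ and $\log a(0)\ll\sqrt\ell$. For $m\geq0$ it also gives
\begin{equation}\label{eq:coeff}
a(-m)\ll a(0),\qquad a(m)\ll a(0)e^{O(\sqrt m)},\qquad a(-m)\gg a(0)\ \text{ if } m\le\sqrt\ell .
\end{equation}

This series has weight $-24$ on $\Gamma_0(\ell)$. The slash action of $\tau\mapsto-1/\tau$ sends it to $\ell^{12}\sum a(m)q^{m/\ell}$. The lattice $M$ has level $\ell$ and $\#(M^\vee/M)=\ell^{26}$. Hence induction from $\Gamma_0(\ell)$, as in \cite{Bor00, Sch06}, gives a weakly holomorphic form for the Weil representation of $M$. Its coefficient at $q^{-Q(\lambda)}$ in the coset of $\lambda\in M^\vee$ is
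\[
b(\lambda)=a(-\ell Q(\lambda))+\mathbf 1_M(\lambda)\,a(-Q(\lambda)).
\]

By \cite[Thm.~13.3]{Bor98} there is a modular form $F_0$ of weight $a(0)$ for $O^+(M)$, with a character, whose divisor is $\sum b(\lambda)\lambda^\perp$. Here $\lambda$ runs over the vectors of $M^\vee$ with $Q(\lambda)>0$, up to sign. In particular $F_0$ is holomorphic. After rescaling, it has in each Weyl chamber at $e_0$ an expansion
\begin{equation}\label{eq:product}
F_0(Z)=\pm\ee((\varrho,Z))\prod_{\lambda\in K^\vee,\ \lambda>0}\bigl(1-\ee((\lambda,Z))\bigr)^{b(\lambda)} .
\end{equation}

The character has finite order because $O^+(M)$ has finite abelianization. The map $\phi_0$ exchanges the contributions of the two terms of $b(\lambda)$ to the divisor. By Koecher's principle it multiplies $F_0$ by a constant, which is a fourth root of unity. We take for $F$ an even power of $F_0$ which is $O^*$-invariant.

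Property (1) follows from the divisor, since $a(-m)=0$ for $m>\ell+1$ and $\ell M^\vee\subset M$. The order of $F_0$ along $\lambda^\perp$ is at least $\sum_{i\ge1}a(-i^2Q(\lambda))$ for $\lambda\in M$, so \eqref{eq:coeff} gives (2). Property (3) follows from \eqref{eq:product}.

\subsection{The archimedean estimate}
It suffices to prove (4) for $F=F_0^2$ and $w=2a(0)$. The function $\|F\|$ is still $O^*$-invariant.

The lattice $K$ is generated by roots of $E_8^3$ and of $L$. Reflection in such a vector conjugates the corresponding translation to its inverse. Hence $F$ is invariant under translation by $K$, and its Fourier exponents lie in $K^\vee$.

If $I\subset M$ is a primitive isotropic plane, then $I^\perp/I$ is positive definite of rank $48$ and determinant at most $\ell^{26}$. By Minkowski's theorem it contains a vector with $0<Q\le\ell$. So the closure of the divisor of $F$ contains every boundary curve. Thus $F$ is a cusp form, and $\|F\|$ attains its maximum at some point $z$.

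Move $z$ by $O^*$ so that $|(z,e_0)|$ is minimal, which is possible because $O^*e_0$ lies in the discrete set $M\cup\sqrt\ell M^\vee$. Scale so that $(z,e_0)=1$. By Lemma~\ref{lem:cusps},
\begin{equation}\label{eq:reduced}
|(z,e)|\ge1\quad\text{for every nonzero isotropic } e\in M .
\end{equation}
Let $y\in K_\R$ be the imaginary part of the tube coordinate of $z$, and put $|y|^2=-(y,y)=|(z,\ol z)|/2$.

The lattice $M$ contains $\ell$ times an even unimodular lattice of signature $(50,2)$. Reduction theory for that fixed lattice gives a nonzero isotropic $e\in M$ with $|(z,e)|\ll\ell|y|$. Therefore $|y|\gg1/\ell$. Applying \eqref{eq:reduced} to the vectors of $\ell\lambda+\Z e_0$ also gives $|(\lambda,y)|\ge1/(2\ell)$ for every nonzero isotropic $\lambda\in K^\vee$.

Put $g(t)=\log\max_{x\in K_\R}|F(x+ity)|$. This function is convex by the three lines theorem, and $g(t)+w\log t$ is maximal at $t=1$. Its left derivative at $1$ is thus at least $-w$, so
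\begin{equation}\label{eq:convex}
g(t)\ge g(1)-w(t-1)\qquad(t\ge1).
\end{equation}
Every Fourier exponent of $F$ has $(\lambda,\lambda)\le-1/\ell$, and hence $(\lambda,y)\ge|y|/\sqrt\ell$. Letting $t\to\infty$ in \eqref{eq:convex} gives $|y|\le w\sqrt\ell$. Consequently $\log|y|\le O(\sqrt\ell)$.

It remains to bound $g(t)$ for one value of $t$. Use \eqref{eq:product} in a chamber whose closure contains $y$. On $K_\R$ consider the Euclidean norm given by
\[
N(\lambda)^2=(\lambda,\lambda)+2(\lambda,y)^2/|y|^2+(\lambda,y)^2\ \ge\ |(\lambda,\lambda)|+(\lambda,y)^2 .
\]
It is at least $1/(2\ell)$ on $K^\vee\setminus\{0\}$. A vector occurring in the product with $(\lambda,y)\le R$, where $R\ge1$, has $Q(\lambda)\le\ell+1$ and so $N(\lambda)\ll\ell R$. There are $O((\ell^2R)^{50})$ such vectors.

If $Q(\lambda)<0$ then $\sqrt{|Q(\lambda)|}\ll\ell(\lambda,y)$. So \eqref{eq:coeff} gives $b(\lambda)\ll w\exp(O(\ell^{3/2}(\lambda,y)))$ for every vector in the product. Also $(\varrho,y)\ge0$, since $2\varrho$ is a Fourier exponent of $F$. For $t\geq\ell^2$ the product therefore converges, and
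\[
g(t)\le2\sum_{\lambda>0}b(\lambda)e^{-2\pi t(\lambda,y)}\ll w\ell^{100}.
\]
Taking $t=\ell^2$ in \eqref{eq:convex}, we obtain $\log\|F\|(z)=g(1)+w\log(\sqrt2|y|)\le O(w\ell^{100})$. This completes the proof of Theorem~\ref{thm:F}. \qed

\section{Siegel modular forms attached to Brauer classes}\label{sec:forms}

Fix an integer $m\ge1$ and a primitive sublattice $T\subset\Lambda$ of signature $(b,2)$ with $b\ge1$. Constants in this section depend only on $T$ and $m$.

\begin{theorem}\label{thm:G}
There is a constant $c_2$ with the following property. Let $\ell\ge c_2$ be prime, and let $n\ge c_2\ell^{300}$ be prime to $\ell$. Let $\alpha\in T/nT$ have order $n$, and let $r\in\Z/n\Z$ be either zero or of order at least $c_2\ell$. Then there is a Siegel modular form $G$ over $\ol\Q$, of level $4n^2$ and some weight $w>0$, such that:
\begin{enumerate}
\item every Galois conjugate of $G$ has norm at most $1$ at finite places, and at most $\exp(c_2w(\ell^{100}+\log n))$ at infinite places;
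\item $G$ vanishes to order at least $w\ell^{1/4}/c_2$ along $\nu^\perp$, for every $\nu\in T+n\Lambda$ with $Q(\nu)=m$ and $(\alpha,\nu)=r$;
\item every zero of $G$ in $\calD(T)$ is orthogonal to a nonzero vector of $T$ with $Q\le c_2n^2\ell^2$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first deals with any restriction of $F$.

\begin{lemma}\label{lem:pullback}
Let $j:\Lambda\to M_\Q$ be an isometric embedding with $j(n\Lambda)\subset M$, carrying $\calD(\Lambda)$ into $\calD(M)$. Then $G=n^wF\circ j$ is a modular form of level $4n^2$ over $\ol\Q$, and it satisfies Theorem~\ref{thm:G}(1).
\end{lemma}

\begin{proof}
The orthogonal projection of $M$ to $\Lambda_\Q$ lies in $\frac1{2n}\Lambda$. So an isometry of $\Lambda$ congruent to $1$ modulo $4n^2$, extended by the identity on the complement, preserves $M$. This gives the level.

Let $e\in\Lambda$ be the primitive isotropic vector of the standard cusp. By Lemma~\ref{lem:cusps} there is $\gamma\in O^*$ such that $\gamma j(e)=te_0$, where $(nt)^2\in\Z$ and the map $t\gamma j$ is rational. In tube coordinates this gives
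\[
G(Z)=(nt)^wF(BZ+x),
\]
with $B$ a rational linear map and $x\in K_\Q$. Each Fourier coefficient of $G$ is thus a finite integral combination of roots of unity. The same holds at every cusp, because $j$ may be composed with any element of $\Sp_4(\Z)$. This proves the bound at finite places.

A Galois conjugate of the expansion has the form $(nt)^wF(BZ+ax)$ with $a\in\Z$. A real translation does not change $(z,\ol z)$. So the conjugate has norm at most $e^{O(w)}n^w\sup\|F\|$, and Theorem~\ref{thm:F}(4) applies.
\end{proof}

Embed $\Lambda$ in $\Lambda_0=U^2\oplus E_8^6$ using a root of the first copy of $E_8$. Let $P$ be the orthogonal complement of $T$ in $\Lambda_0$, and let $D=|\Disc T|$, so that $D\Lambda_0\subset T\oplus P$. Let $u$ be a root of the second copy of $E_8$ if $r\ne0$, and let $u=0$ otherwise. Lift $\alpha$ to $T$. Since $P$ is positive definite of rank at most $49$, the set
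\[
\Sigma=\{x\in P:0<Q(x)\le D^2\ell(\ell+1)\}
\]
has $O(\ell^{49})$ elements, each of length $O(\ell)$.

\begin{lemma}\label{lem:gamma}
If $c_2$ is large enough, there is $\gamma\in P$ such that
\[
Q(\alpha+\gamma)\equiv0\bmod nD,\qquad(\gamma,u)\equiv-r\bmod n,\qquad(\gamma,x)\not\equiv0\bmod n\quad(x\in\Sigma).
\]
\end{lemma}

\begin{proof}
Write $P=P_1\oplus P_2$, where $P_2$ is the last copy of $E_8$. We first choose $\gamma_1\in P_1$ in a coset of $P_1\cap u^\perp$ on which $(\gamma_1,u)\equiv-r$. Let $x\in\Sigma\cap P_1$. If $x$ is a multiple of $u$, then $(\gamma_1,x)\not\equiv0$ by the hypothesis on the order of $r$. Otherwise $x$ defines a nonzero linear form on $P_1\cap u^\perp$ with coefficients $O(\ell)$. Then $(\gamma_1,x)\equiv0$ for a proportion $O(\ell/n)$ of the choices. So some $\gamma_1$ works for all $x\in\Sigma\cap P_1$.

Choose an integer $a\in[nD,2nD)$ congruent to $-Q(\alpha+\gamma_1)$ modulo $nD$. There are $240\sigma_3(a)\ge a^3$ vectors $\gamma_2\in P_2$ with $Q(\gamma_2)=a$. Let $x\in\Sigma$ have nonzero component $x_2$ in $P_2$. We have $|(\gamma_2,x_2)|\ll\ell\sqrt n$, which is less than $n/2$. Hence the congruence $(\gamma_1+\gamma_2,x)\equiv0$ confines $\gamma_2$ to one affine hyperplane.

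This hyperplane contains $O(a^{17/6})$ of the vectors. To see this, view $E_8$ in $\frac12\Z^8$, and select three coordinates on which $x_2$ does not vanish identically. There are $O(a^{5/2})$ choices for the other five coordinates of $\gamma_2$. The selected three then lie on a circle of radius $O(\sqrt a)$. Such a circle has $O(a^{1/3})$ lattice points by Jarn\'ik's argument, since any three span a triangle of area at least $1/8$.

In all, $O(\ell^{49}a^{17/6})<a^3$ vectors are excluded. Take $\gamma=\gamma_1+\gamma_2$ for any remaining $\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Put $\xi=(\alpha+\gamma)/n$, and let $n_1$ be its order modulo $\Lambda_0$. Projecting to $T_\Q$ shows that $n\mid Dn_1$, so $n_1Q(\xi)\in\Z$. The pairing with $\xi$ maps $\Lambda_0$ onto $\frac1{n_1}\Z/\Z$. After adding a vector of $\Lambda_0$ to $\xi$, we may therefore assume $Q(\xi)\in\Z$. Then
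\[
\Lambda_1=\{x\in\Lambda_0:(x,\xi)\in\Z\}+\Z\xi
\]
is even and unimodular, with $n\Lambda_0\subset\Lambda_1$ and $n\Lambda_1\subset\Lambda_0$.

Since $\ell\nmid n$, we have $\Lambda_1/\ell=\Lambda_0/\ell$. Choose a totally isotropic subspace $J$ of dimension $13$ in the reduction modulo $\ell$ of the last four copies of $E_8$. Let $M'\subset\Lambda_1$ be the preimage of $J^\perp$. At $\ell$ this lattice is $U^{13}\oplus U(\ell)^{13}$, so it is in the genus of $M$. By \cite[Cor.~1.13.3]{Nik} we may identify $M'$ with $M$, compatibly with the domains. As $\Lambda$ is orthogonal to $J$, we have $n\Lambda\subset M'$. Lemma~\ref{lem:pullback} now gives a form $G$ satisfying (1).

Let $\nu$ be as in (2). Then $(\nu+u,\alpha+\gamma)\equiv r-r=0\bmod n$, and $\nu+u$ is orthogonal to $J$. So $\nu+u\in M'$, and $0<Q(\nu+u)\le m+1$. Its hyperplane meets $\calD(\Lambda)$ in $\nu^\perp$. Theorem~\ref{thm:F}(2) gives (2).

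Finally, let $z\in\calD(T)$ be a zero of $G$. It is orthogonal to some $\lambda\in M'$ with $0<Q(\lambda)\le\ell(\ell+1)$. Let $\lambda_T$ be the projection of $\lambda$ to $T_\Q$. If $\lambda_T\neq0$, then $nD\lambda_T$ is the vector required in (3).

Suppose that $\lambda_T=0$, and write $\lambda\in i\xi+\Lambda_0$. Projecting to $T_\Q$ gives $n\mid Di$, so $D\lambda\in\Lambda_0\cap P_\Q=P$. Hence $D\lambda\in\Sigma$. But $D\lambda\in\Lambda_1$ pairs integrally with $\xi$, so $(\gamma,D\lambda)\equiv0\bmod n$. This contradicts Lemma~\ref{lem:gamma}.
\end{proof}

\section{Bounds for the transcendental part of Brauer groups}\label{sec:trans}

Let $\ol S$ be a smooth projective geometrically irreducible variety over a number field $k_0$. Let $\partial+E$ be a reduced divisor with simple normal crossings, where $E$ is geometrically irreducible. Put $S=\ol S\setminus\partial$, and let $\calA\to S$ be a family of principally polarized abelian surfaces. We call these data a \textsf{marked family} if the geometric N\'eron--Severi rank at the generic point of $E$ exceeds the rank $\rho$ at the generic point of $S$.

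Let $\TT$ be the orthogonal complement of the generic N\'eron--Severi group in the local system $\HH^2(\calA_{\ol x},\widehat\Z(1))$. Fix $k_0\subset\C$. There is a primitive sublattice $T\subset\Lambda$ such that every complex fibre has a symplectic basis identifying $\TT_x$ with $T\otimes\widehat\Z$. By specialization, there is $m\ge1$ such that $\TT_x$ contains a divisor class with $Q=m$ at every geometric point of $E\cap S$.

Fix local Weil functions $\delta_{E,v}\ge0$ for $E$. For $k\supset k_0$ of degree $d$ and $x\in S(k)\setminus E$, put
\[
h(x)=h(\calA_x),\qquad\delta_E(x/k)=\max_v\frac{d_v}{d}\,\delta_{E,v}(x).
\]
A field extension of degree $e$ divides $\delta_E(x/k)$ by at most $e$. Constants in this section depend only on the marked family and the Weil functions.

\begin{theorem}\label{thm:family}
There are constants $c$ and $\kappa$ such that the following holds whenever $0<\varepsilon\le1$ and $\delta_E(x/k)\ge\varepsilon h(x)$. Write $A=\calA_x$.
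\begin{enumerate}
\item If $\NS(\ol A)$ has rank $\rho$, then $\#\Br(\ol A)^\Gamma\le c(d/\varepsilon)^\kappa$.
\item Otherwise, either $h(x)\le c\varepsilon^{-\kappa}$, or $\TT_x$ contains a nonzero divisor class with $Q\le c\varepsilon^{-\kappa}$.
\end{enumerate}
\end{theorem}

\subsection{Analytic discs}
Let $\C_v$ be the completed algebraic closure of $k_v$.

\begin{lemma}\label{lem:disc}
There are constants $a\in\Z_{>0}$ and $c_3$, independent of $k$ and $v$, with the following property. If $\delta_{E,v}(x)>c_3$, there is an analytic map $\varphi$ from the open unit disc over $\C_v$ to $S$, and a point $t_0$ of the disc, such that
\[
\varphi(0)=x,\qquad\varphi(t_0)\in E(\ol k),\qquad-\log|t_0|\ge\delta_{E,v}(x)-c_3 .
\]
Moreover $\varphi^*\omega^{a}$ has a generator $\eta$ with $\bigl|\log\|\eta\|_v\bigr|\le c_3$ on the disc.
\end{lemma}

\begin{proof}
By Borel's extension theorem, $\ol S$ maps to the minimal compactification of the moduli space. So some power $\omega^a$ extends to $\ol S$. Cover $\ol S$ by finitely many affine charts which trivialize this bundle and have \'etale coordinates in which $\partial+E$ is a union of coordinate hyperplanes.

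As $\ol S$ is projective, every point of $\ol S(\C_v)$ lies in a chart in which fixed generators of the coordinate ring are bounded independently of the point and of $v$ \cite[\S2.6]{BG}. The implicit function theorem gives a coordinate polydisc about $x$, of radius bounded below, on which they remain bounded.

If $\delta_{E,v}(x)$ is large, then $E$ has an equation $t_1=0$ in this chart, and $\delta_{E,v}(x)=-\log|t_1(x)|+O(1)$. Vary $t_1$ and fix the other coordinates. After rescaling, this gives a disc which avoids $\partial$ and meets $E$ as required.

At a finite place take for $\eta$ the trivializing section. Its norm comes from an integral model, so it is bounded above and below on the bounded part of the chart. At an infinite place lift the disc to the Siegel half-space and take $\eta=(dz_1\wedge dz_2)^a$. After halving the radius, its norm varies by a bounded factor by the Schwarz--Pick lemma. We scale it to have norm $1$ at the origin.
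\end{proof}

The next lemma is a weak form of results going back to Dwork and Robba \cite{DR79}. We include the argument.

\begin{lemma}\label{lem:split}
An \'etale torsor under a finite group of order $N$ over the open unit disc over $\C_p$ is trivial over $|t|<N^{-2}$.
\end{lemma}

\begin{proof}
Let $R<1$ lie in $p^\Q$, and let $\mathcal K$ be the completed residue field at the Gauss point of radius $R$. The torsor is split by a Galois extension $\mathcal L/\mathcal K$ of degree at most $N$. Its inertia group is a $p$-group, because the value group of $\mathcal K$ is divisible.

Taylor expansion embeds $\mathcal K$ in the ring of analytic functions on the generic open disc of radius $R$. By Hensel's lemma this embedding extends to the maximal unramified subfield of $\mathcal L$. The rest of $\mathcal L$ is a tower of Kummer extensions of degree $p$. A unit on an open disc has a $p$th root once the radius is multiplied by $p^{-2}$. So the torsor is trivial on the generic disc of radius $RN^{-2}$.

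Dwork's transfer theorem \cite[\S9.6]{Ked} says that the solutions at the origin of a differential module on a closed disc converge at least up to its generic radius of convergence. Apply it to the direct image of the structure sheaf of the torsor, and let $R\to1$.
\end{proof}

\subsection{The main inequality}

\begin{prop}\label{prop:runge}
There is a constant $c_4$ with the following property. Let $\ell\ge c_4$ be prime, and let $n\ge c_4\ell^{600}$ be prime to $\ell$. Let $x\in S(k)\setminus E$. Suppose that $(\TT_x/n)^\Gamma$ has an element of order $n$, and that $\TT_x$ contains no nonzero divisor class with $Q\le c_4n^2\ell^2$. Then
\[
\delta_E(x/k)\le c_4\bigl(\ell^{-1/4}h(x)+\ell^{100}+\log n\bigr).
\]
\end{prop}

\begin{proof}
Let $v_0$ be a place realizing $\delta_E(x/k)$, and embed $\ol k$ in $\C_{v_0}$. Put $N=4n^2$ and $R=N^{-32}$. We may assume that Lemma~\ref{lem:disc} applies and that $|t_0|<R$, since otherwise $\delta_E(x/k)\ll\log n$.

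Write $A=\calA_x$ and $A'=\calA_{\varphi(t_0)}$. The torsor of level $N$ structures has degree at most $N^{16}$. It is trivial on $|t|<R$, by Lemma~\ref{lem:split} or by simple connectedness. Transport along this disc gives an isomorphism $\theta:A[N]\to A'[N]$ which respects the Weil pairing and the local system $\TT/N$.

Let $\alpha$ be the given invariant element. Let $\nu\in\TT_{\varphi(t_0)}$ be a divisor class with $Q(\nu)=m$, and put
\[
r=(\alpha,\theta^{-1}\nu)\in\Z/n\Z .
\]
If $r$ has order at least $\sqrt n$, put $n'=n$. Otherwise let $n'$ be $n$ divided by the order of $r$, so that $r\equiv0\bmod n'$. In both cases $n'\ge\sqrt n$.

Choose an embedding $\ol k\subset\C$ over $k_0$, and a symplectic basis of $\HH_1(A(\C),\Z)$ identifying $\TT_x$ with $T\otimes\widehat\Z$. Let $\psi$ be the resulting level $N$ structure. Apply Theorem~\ref{thm:G} to $\alpha$ and $r$ modulo $n'$. We obtain a form $G$ of level $N$ and weight $w$. Replacing it by a power, we may assume $a\mid w$. By Theorem~\ref{thm:G}(3),
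\[
g=G(A,\psi)\in\omega_A^{w}\otimes\ol k
\]
is nonzero. Put $\mu=w\ell^{1/4}/c_2$ and $B=c_2w(\ell^{100}+\log n)$.

We claim that for every $\sigma\in\Gamma$ the conjugate form $G^\sigma$ has multiplicity at least $\mu$ at $(A',\theta\sigma\psi)$. Equivalently, $G$ has multiplicity at least $\mu$ at $(\sigma^{-1}A',\sigma^{-1}\theta\sigma\psi)$. This last level structure has the same Weil pairing as $\psi$, so it lifts to a symplectic basis. In that basis the divisor class $\sigma^{-1}\nu$ is a vector $\nu'\in\Lambda$ orthogonal to the period point, with
\[
Q(\nu')=m,\qquad\nu'\equiv\psi^{-1}\sigma^{-1}\theta^{-1}\nu\bmod N .
\]
Now $\sigma$ preserves $\TT_x$ and fixes $\alpha$. So $\nu'\in T+n\Lambda$ and $(\alpha,\nu')=r$. The claim follows from Theorem~\ref{thm:G}(2).

Evaluate $G^\sigma$ along the lift of the disc $|t|<R$ through $(A,\sigma\psi)$, and divide by $\eta^{w/a}$. The result is an analytic function bounded by $e^{B+O(w)}$, with a zero of order at least $\mu$ at $t_0$. The Schwarz lemma gives
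\[
-\log\|\sigma g\|_{v_0}\ge\mu\log(R/|t_0|)-B-O(w)\qquad(\sigma\in\Gamma).
\]
At the other places, every conjugate of $g$ has norm at most $1$ if the place is finite, and at most $e^B$ if it is infinite. Summing over all places with the normalized weights, we find
\[
w\,h_F(A)\ge\frac{d_{v_0}}d\,\mu\log(R/|t_0|)-2B-O(w).
\]
Since $\log(R/|t_0|)\ge\delta_{E,v_0}(x)-O(\log n)$, division by $\mu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Put $\ell_0=(24c_4/\varepsilon)^4$, where we may assume $c_4\ge1$.

In case (1) we have $\Br(\ol A)=\TT_x^\vee\otimes\Q/\Z$. Multiplication by $D=|\Disc T|$ maps this group to $\TT_x\otimes\Q/\Z$, with kernel killed by $D$. Let $n_0$ be the exponent of the image of $\Br(\ol A)^\Gamma$. Then $\#\Br(\ol A)^\Gamma\le(Dn_0)^5$, so we are done unless $\sqrt{n_0}\ge c_4(4\ell_0)^{600}$.

There are two primes in $[\ell_0,4\ell_0]$. For one of them, say $\ell$, the prime-to-$\ell$ part $n$ of $n_0$ is at least $\sqrt{n_0}$. As $\TT_x$ contains no nonzero divisor class, Proposition~\ref{prop:runge} gives
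\[
\varepsilon h(x)\ll\varepsilon^{-400}+\log n .
\]
Theorem~\ref{thm:GR} gives $\log n\ll\log(2d\,h(x))$. Hence $h(x)\ll\varepsilon^{-401}\log(2d)$, and a second application of Theorem~\ref{thm:GR} proves (1).

In case (2) the divisor classes in $\TT_x$ form a nonzero positive definite lattice of rank at most $3$. A shortest vector $\nu$ is primitive and has at most $12$ Galois conjugates. Pass to its field of definition, and replace $\varepsilon$ by $\varepsilon/12$. Choose primes $\ell\in[\ell_0,2\ell_0]$ and $n\in[c_4\ell^{600},2c_4\ell^{600}]$. The class of $\nu$ in $\TT_x/n$ is invariant of order $n$. So either $Q(\nu)\le c_4n^2\ell^2$, or Proposition~\ref{prop:runge} gives $h(x)\ll\varepsilon^{-401}$.
\end{proof}

\section{Kummer surfaces of Jacobians}\label{sec:jac}

Let $Y$ be the Siegel threefold of level $4$. Choose a smooth projective toroidal compactification with simple normal crossings boundary on which $\Sp_4(\Z/4\Z)$ acts. Blow up its boundary strata in order of increasing dimension, and call the result $\ol Y$. It is again toroidal. The boundary components through a point come from strata of different dimensions, so the stabilizer of the point preserves each of them.

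Let $H_1$ and $H_4$ be the closures in $\ol Y$ of the Humbert surfaces of discriminants $1$ and $4$. These are the images of the $\Sp_4(\Z)$-translates of $\{\tau_{12}=0\}$ and $\{\tau_{11}=\tau_{22}\}$. Jacobians correspond to the points of $Y\setminus H_1$. We work over a number field $k_0$ over which all components are defined.

Each component $E$ of $H_4$ is fixed pointwise by an involution $\iota_E\in\Sp_4(\Z/4\Z)$, conjugate to the exchange of the two coordinates. Near a point of $E$ we can diagonalize $\iota_E$ in coordinates which include equations of the boundary components. It follows that $E$ is a connected component of the fixed locus of $\iota_E$, is smooth, and crosses the boundary normally. So the universal family together with $E$ is a marked family, with $\rho=1$.

\subsection{Arbitrary N\'eron--Severi rank}

\begin{theorem}\label{thm:oneplace}
Let $E$ be a component of $H_4$. Suppose that $x\in Y(k)\setminus E$, that $[k:\Q]\le d$, and that $\delta_E(x/k)\ge\varepsilon h(x)$ with $\varepsilon>0$. Then, for $A=\calA_x$, both $\#\Br(\ol A)^\Gamma$ and $|\Disc\NS(\ol A)|$ are bounded in terms of $d$ and $\varepsilon$.
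\end{theorem}

For a primitive sublattice $T\subset\Lambda$ of signature $(b,2)$, let $S_T$ be the quotient of $\calD(T)/\C^\times$ by the subgroup of the level $4$ group which fixes $T^\perp$ pointwise. The map $S_T\to Y$ is finite. Over a number field it extends to a morphism $\pi:\ol S_T\to\ol Y$, for a suitable smooth projective toroidal compactification with simple normal crossings boundary \cite{Har89, Pin90}.

\begin{lemma}\label{lem:transversal}
Suppose that $b\ge1$ and $\pi(S_T)\not\subset E$. Then every component of $\pi^*E$ makes the family over $S_T$ a marked family. Moreover $\mathcal O(2E)|_E\cong\omega^{-2}|_E$.
\end{lemma}

\begin{proof}
Let $p\in\ol S_T$ map to $E$. Along $E\cap Y$ the extra primitive divisor class $\nu$ is defined up to sign. Since $E$ crosses the boundary normally, the local monodromy at $\pi(p)$ is generated by loops inside $E$. It is unipotent, so it fixes $\nu$. Thus $\nu$ extends to a flat section of Deligne's canonical extension near $\pi(p)$. If $z$ is a local generator of $\omega$, then $\chi=(\nu,z)$ is holomorphic and vanishes on $E$.

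We have $\pi^*\chi=(\nu_T,z)$, where $\nu_T$ is the projection of $\nu$ to $T_\Q$. Suppose that $\nu_T\ne0$. It is rational and invariant under local monodromy, so it lies in the part of weight at most $0$ of the limit mixed Hodge structure at $p$. That part contains no nonzero real vector of $F^1=\omega_p$. Hence $\nu_T\notin\omega_p$, and $\nu_T$ is not orthogonal to all of $\omega_p^\perp$.

On a toroidal compactification the Kodaira--Spencer map identifies the logarithmic tangent bundle with $\mathrm{Hom}(\omega,\omega^\perp/\omega)$ \cite{Mum77, Har89}. So $d(\pi^*\chi)$ is nonzero at $p$ as a logarithmic form. This means that some partial derivative of $\pi^*\chi$ with respect to a non-boundary coordinate is nonzero at $p$. The zero set of $\pi^*\chi$ is therefore smooth and crosses the boundary normally.

Taking $T=\Lambda$ shows that $\chi$ is a local equation for $E$. The sections $(\nu,\cdot)^2$ of $\omega^{-2}$ glue in an analytic neighbourhood of $E$ and have divisor $2E$, which proves the last assertion. For general $T$ we now know that $\nu_T\ne0$, because $\pi(S_T)\not\subset E$. So $\pi^*E$ is smooth and crosses the boundary normally. Along it, a multiple of $\nu_T$ is an additional divisor class.
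\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneplace}]
We prove the assertion for the points of $\pi(S_T)$, with bounds also depending on $T$, by induction on $b$. The theorem is the case $T=\Lambda$. By Section~\ref{sec:heights}, points of bounded height may be discarded. This settles the case $b=0$.

Let $b\ge1$. We may assume $\pi(S_T)\not\subset E$. The point $x$ lifts to $x'\in S_T(k')$ with $[k':k]$ bounded, and extending the field only enlarges the group of invariants. If $h(x)$ is large, functoriality of Weil functions gives a component $E'$ of $\pi^*E$ with $\delta_{E'}(x'/k')\gg_T\varepsilon h(x)$. By Lemma~\ref{lem:transversal} we can apply Theorem~\ref{thm:family}.

In case (1) of that theorem the Brauer group is bounded, and $|\Disc\NS(\ol A)|=|\Disc T|$. In case (2), either the height is bounded or the period point is orthogonal to a vector $\nu\in T$ of bounded positive norm. Such vectors form finitely many orbits under the group defining $S_T$. So $x$ lies in the image of one of finitely many $S_{T\cap\nu^\perp}$, and the induction hypothesis applies.
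\end{proof}

\subsection{Exceptional primes}
It remains to find a place which carries a fixed proportion of the height.

\begin{lemma}\label{lem:height}
For $x\in(Y\setminus H_1)(k)$ and $d=[k:\Q]$ we have
\[
\sum_{E\not\ni x}\ \sum_v\frac{d_v}d\,\delta_{E,v}(x)\ge h(x)-O(1),
\]
where $E$ runs over the components of $H_4$ not containing $x$.
\end{lemma}

\begin{proof}
On $Y$, Igusa's cusp forms $\chi_{10}$ and $\chi_{35}$ have divisors $2H_1$ and $H_1+H_4$. The term $\ee(3\tau_{11}-\tau_{12}+2\tau_{22})$ occurs in $\chi_{35}$; see \cite[\S1, Thm.~1.5]{GN}.

A boundary component of $\ol Y$ corresponds to a positive semidefinite matrix $y$. We may assume that it is reduced, so $0\le2y_{12}\le y_{11}\le y_{22}$. With $y$ suitably scaled, the order of a form along the component is the minimum of $\tr(Ny)$ over its Fourier exponents $N$. If $N$ is positive definite and half-integral, then
\[
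\tr(Ny)=y_{12}N[1,1]+(y_{11}-y_{12})N[1,0]+(y_{22}-y_{12})N[0,1]\ge y_{11}+y_{22}-y_{12},
\]
where $N[\,\cdot\,]$ is the associated integral quadratic form. This is a lower bound for the order of $\chi_{10}$. The order of $\chi_{35}$ is at most
\[
3y_{11}+2y_{22}-y_{12}\le3(y_{11}+y_{22}-y_{12}).
\]
So $\chi_{35}/\chi_{10}^3$ vanishes along no boundary component. Hence $H_4$ is linearly equivalent to $5\omega$ plus an effective divisor supported on $H_1$ and the boundary. For the associated Weil heights this gives $\sum_Eh_E(x)\ge5h_\omega(x)-O(1)$.

If $x\in E$, then $h_E(x)=-h_\omega(x)+O(1)\le O(1)$ by Lemma~\ref{lem:transversal}. These terms can therefore be dropped. The comparison between $h_\omega$ and $h_F$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Spread out $\ol Y$ with its group action away from a fixed finite set of primes. We arrange that $Y$ is the moduli scheme and that the connected components of the fixed locus of each $\iota_E$ remain disjoint. Away from this set, define $\delta_{E,v}$ by intersection numbers.

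Let $k$ be the field of definition of $C$. Put $A=\Jac(C)$ and $k'=k_0k(A[4])$. The degree $[k':k]$ is absolutely bounded, and $A$ gives a point $x\in(Y\setminus H_1)(k')$.

Let $E$ be a component of $H_4$ with $x\notin E$. Let $v$ be a finite place of $k'$ outside the fixed set, with $\delta_{E,v}(x)>0$. Suppose that the stable reduction of $C$ at $v$ is smooth. The reduction of $x$ lies on $E$, so it is fixed by $\iota_E$. But $x$ itself is not fixed, since the components of the fixed locus remain disjoint. By the Torelli theorem and the rigidity of level $4$ structures, the reduction of $C$ has an involution which does not lift. Thus, whether or not the reduction is smooth, $v$ lies above an exceptional prime.

The double sum in Lemma~\ref{lem:height}, taken over $k'$, therefore has $O(d+s)$ nonzero terms. If $h(x)$ is below an absolute constant, the results of Section~\ref{sec:heights} suffice. Otherwise some component $E\not\ni x$ satisfies
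\[
\delta_E(x/k')\gg\frac{h(x)}{d+s}.
\]
By Lemma~\ref{lem:kummer}, part (1) follows from Theorem~\ref{thm:oneplace}. Part (2) follows from Theorem~\ref{thm:family}(1), applied to the finitely many marked families on $Y$.
\end{proof}

\section{An example}\label{sec:example}

We finish with the curves $y^2=f(x)+t$, where $f=a_6x^6+\dots+a_0$ is fixed. Here the required place comes from the size of $t$, and no condition on exceptional primes is needed.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We may assume $t\ne0$. Choose $u$ with $u^6=1/t$. Over $k'=k(u)$ the curve is isomorphic to
\[
y^2=a_6x^6+a_5ux^5+\dots+a_0u^6+1 .
\]
Let $\ol S$ be the projective $u$-line. Let $\partial$ consist of $\infty$ and the singular members, and let $E=\{0\}$. The Jacobian of $y^2=a_6x^6+1$ is geometrically isogenous to the square of an elliptic curve with $j=0$. So it has N\'eron--Severi rank $4$.

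If the generic rank is also $4$, then the family is isotrivial, $h$ is constant, and Section~\ref{sec:heights} applies. Otherwise we have a marked family, with $\delta_{E,v}(u)=\log^+|1/u|_v$. The weighted sum of these functions is the Weil height $h_{\mathrm W}(u)$, and at most $6(d+s)$ places of $k'$ contribute to it. Also $h(\calA_u)\ll_f1+h_{\mathrm W}(u)$. Apart from points of bounded height, we therefore have
\[
\delta_E(u/k')\gg_f\frac{h(\calA_u)}{d+s}.
\]

Apply Theorem~\ref{thm:family}. In case (1) the Brauer group is bounded, and the discriminant is that of the generic fibre. In case (2) the height is bounded, because only finitely many fibres of a family over a curve acquire an additional divisor class of bounded norm. Lemma~\ref{lem:kummer} completes the proof.
\end{proof}

\begin{thebibliography}{CTTV}

\bibitem[And89]{And89} Y. Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.

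\bibitem[BJN]{BJN} F. Balestrieri, A. Johnson and R. Newton, \emph{Explicit uniform bounds for Brauer groups of singular K3 surfaces}, arXiv:2006.14907.

\bibitem[BP11]{BP11} Yu. Bilu and P. Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. 173 (2011).

\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge, 2006.

\bibitem[Bor98]{Bor98} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).

\bibitem[Bor00]{Bor00} R. Borcherds, \emph{Reflection groups of Lorentzian lattices}, Duke Math. J. 104 (2000).

\bibitem[BBV]{BBV} D. Bragg, E. Brakkee and A. V\'arilly-Alvarado, \emph{Moduli of lattice-polarized K3 surfaces and boundedness of Brauer groups}, arXiv:2510.11477.

\bibitem[CC20]{CC20} A. Cadoret and F. Charles, \emph{A remark on uniform boundedness for Brauer groups}, Algebr. Geom. 7 (2020).

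\bibitem[CTTV]{CTTV} V. Cantoral Farf\'an, Y. Tang, S. Tanimoto and E. Visse, \emph{Effective bounds for Brauer groups of Kummer surfaces over number fields}, arXiv:1606.06074.

\bibitem[Cha16]{Cha16} F. Charles, \emph{Birational boundedness for holomorphic symplectic varieties, Zarhin's trick for K3 surfaces, and the Tate conjecture}, Ann. of Math. 184 (2016).

\bibitem[DR79]{DR79} B. Dwork and P. Robba, \emph{On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. 256 (1979).

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[GR23]{GR23} \'E. Gaudron and G. R\'emond, \emph{Nouveaux th\'eor\`emes d'isog\'enies}, M\'em. Soc. Math. Fr. 176 (2023).

\bibitem[GN]{GN} V. Gritsenko and V. Nikulin, \emph{The Igusa modular forms and ``the simplest'' Lorentzian Kac--Moody algebras}, arXiv:alg-geom/9603010.

\bibitem[Har89]{Har89} M. Harris, \emph{Functorial properties of toroidal compactifications of locally symmetric varieties}, Proc. London Math. Soc. 59 (1989).

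\bibitem[HKT]{HKT} B. Hassett, A. Kresch and Yu. Tschinkel, \emph{Effective computation of Picard groups and Brauer--Manin obstructions of degree two K3 surfaces over number fields}, arXiv:1203.2214.

\bibitem[Ked]{Ked} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge, 2010.

\bibitem[LF]{LF} S. Le Fourn, \emph{A ``tubular'' variant of Runge's method in all dimensions, with applications to integral points on Siegel modular varieties}, arXiv:1611.09054.

\bibitem[Man71]{Man71} Yu. Manin, \emph{Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), 1971.

\bibitem[Mum77]{Mum77} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).

\bibitem[Nik]{Nik} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

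\bibitem[OS18]{OS18} M. Orr and A. Skorobogatov, \emph{Finiteness theorems for K3 surfaces and abelian varieties of CM type}, Compos. Math. 154 (2018).

\bibitem[OSZ]{OSZ} M. Orr, A. Skorobogatov and Yu. Zarhin, \emph{On uniformity conjectures for abelian varieties and K3 surfaces}, arXiv:1809.01440.

\bibitem[Pin90]{Pin90} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem[Sch06]{Sch06} N. Scheithauer, \emph{On the classification of automorphic products and generalized Kac--Moody algebras}, Invent. Math. 164 (2006).

\bibitem[ST]{ST} A. Shankar and Y. Tang, \emph{Exceptional splitting of reductions of abelian surfaces}, arXiv:1706.08154.

\bibitem[SZ08]{SZ08} A. Skorobogatov and Yu. Zarhin, \emph{A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces}, J. Algebraic Geom. 17 (2008).

\bibitem[SZ12]{SZ12} A. Skorobogatov and Yu. Zarhin, \emph{The Brauer group of Kummer surfaces and torsion of elliptic curves}, J. reine angew. Math. 666 (2012).

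\bibitem[VA17]{VA17} A. V\'arilly-Alvarado, \emph{Arithmetic of K3 surfaces}, in Geometry over nonclosed fields, Springer, 2017, 197--248.

\end{thebibliography}

\end{document}
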